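\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\numberwithin{equation}{section}

\def\Aut{{\rm Aut}}
\def\Out{{\rm Out}}
\def\Hom{{\rm Hom}}
\def\Ff{{\mathcal F}}
\def\Ee{{\mathcal E}}
\def\Mm{{\mathcal M}}
\def\Nn{{\mathcal N}}
\def\Oo{{\mathcal O}}
\def\FF{{\mathbb F}}
\def\nor{\trianglelefteq}

\begin{document}

\title{An odd order theorem for fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and let $\Ff$ be a saturated fusion system on a finite $p$-group $S$. Suppose that $\Aut_\Ff(S)$ has no element of order $p-1$; for instance, it may have odd order. We prove that the images of $\Omega(Z(S))$ under the $\Ff$-automorphisms of the Thompson subgroup $J(S)$ generate a normal subgroup of $\Ff$. It follows that $\Ff$ is solvable and comes from a finite group. No hypothesis is made on the sections of the local groups of $\Ff$.
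\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%

Glauberman's $ZJ$-theorem \cite{gl68} gives a condition under which all the $p$-fusion in a finite group $G$ takes place in the normalizer of one abelian $p$-subgroup. For $p$ odd and $S$ a Sylow $p$-subgroup of $G$, that subgroup is $Z(J(S))$, and the condition is that $Qd(p)=\FF_p^2\rtimes SL_2(p)$ is not a section of $G$. Here $J(S)$ is generated by the abelian subgroups of $S$ of maximal order. Stellmacher \cite{st96} found a substitute for $p=2$. Both results have been carried over to fusion systems, which in this paper are always saturated.

\smallskip
\noindent{\it Theorem (Kessar and Linckelmann \cite{kl}, Onofrei and Stancu \cite{os}): If $\Ff$ is a $Qd(p)$-free fusion system on a $p$-group $S\ne1$, then some nontrivial characteristic subgroup of $S$ is normal in $\Ff$.}
\smallskip

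To check this hypothesis one has to know the local groups of $\Ff$. Another series of results assumes something only about the normalizer of $S$. For $p\ge5$, Glauberman \cite{gl70} proved that a finite group has a quotient of order $p$ if $S\ne 1$ and $N_G(S)/C_G(S)$ is a $p$-group. D\'iaz, Glesser, Mazza and Park \cite{dgmp} extended this to fusion systems. For groups much more is known. Guralnick, Malle and Navarro \cite{gmn} determined the possible composition factors of $G$ when $p$ is odd and $N_G(S)=S$, and Guralnick, Navarro and Tiep \cite{gnt} did so when $N_G(S)$ has odd order. These proofs go through the list of finite simple groups. There is no such list for fusion systems at odd primes, where exotic examples abound.

We show that a condition on the normalizer of $S$ alone is enough for a theorem of $ZJ$ type in every fusion system. For an abelian $p$-group $A$ let $\Omega(A)$ be the subgroup of elements of order at most $p$, and set
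$$Z_S=\Omega(Z(S)),\qquad W(\Ff)=\langle\,\psi(Z_S)\mid \psi\in\Aut_\Ff(J(S))\,\rangle .$$
Thus $Z_S\le W(\Ff)\le\Omega(Z(J(S)))$. This is the construction of \cite[Section 4.2]{os}, applied to one fusion system instead of a class of them. Our main result is the following.

\begin{thm}\label{main}
Let $p$ be an odd prime and let $\Ff$ be a fusion system on a finite $p$-group $S$. If $\Aut_\Ff(S)$ has no element of order $p-1$, then $\Ff=N_\Ff(W(\Ff))$.
\end{thm}

Unlike $Qd(p)$-freeness, the hypothesis does not pass to the normalizers of arbitrary subgroups of $S$. It does pass to quotients, and this gives the theorem of the title.

\begin{thm}\label{odd}
Let $p$ be an odd prime and let $\Ff$ be a fusion system on a finite $p$-group $S$. Suppose that $\Aut_\Ff(S)$ has odd order or, more generally, has no element of order $p-1$. Then $\Ff$ is solvable, and it is the fusion system of a finite group $G$ with $C_G(O_p(G))\le O_p(G)$.
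\end{thm}

Solvability is meant in Puig's sense; see Section 2. Consequently, at an odd prime, $\Out_\Ff(S)$ contains an element of order $p-1$ whenever $\Ff$ is exotic, and whenever $O_p(\Ff)=1\ne S$. The number $p-1$ cannot be increased, since for the fusion system of $PSL_3(p)$ the group $\Out_\Ff(S)$ has exponent $p-1$. Remark \ref{example} shows that Theorem \ref{main} covers systems which are not $Qd(p)$-free. In general $W(\Ff)$ depends on $\Ff$, and we do not know whether it can be replaced by a subgroup depending only on $S$.

Our third result has no hypothesis on $\Aut_\Ff(S)$. It says that a failure of Thompson factorization, wherever in $\Ff$ it occurs, can be seen in the center of $S$.

\begin{thm}\label{fact}
Let $p$ be an odd prime and let $\Ff$ be a fusion system on a finite $p$-group $S$. Suppose that some proper fusion subsystem of $\Ff$ on $S$ contains both $C_\Ff(Z_S)$ and $N_\Ff(J(S))$. Then $Z_S=C\times D$ with $D\ne1$, where for each $c\in C$ the elements $cd$, $1\ne d\in D$, are all conjugate under $\Aut_\Ff(S)$.
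\end{thm}

The number $p-1$ already occurs in divisibility conditions in Glauberman's work on weak closure and $p$-stability \cite{gl68b,gl71,gl72}. Failure of factorization in fusion systems was studied by Henke \cite{henke}. The last two steps in the proof of Theorem \ref{main} adapt the counting argument behind Stellmacher's $qrc$-lemma \cite{st92}. Theorem \ref{fact}, and Theorems \ref{main} and \ref{odd} for $p\ge5$, do not depend on the classification of finite simple groups. For $p=3$ we apply \cite{gnt}, which does depend on it, to groups arising from proper subsystems.

Section 2 fixes notation and recalls what we need about fusion systems. In Section 3 we move a failure of factorization from a local subsystem up to $S$. Section 4 deals with modules for groups whose Sylow normalizer has no element of order $p-1$. The three theorems are proved in Section 5. The Appendix states the group theoretic results that we quote, with two small lemmas.

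%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background on Fusion Systems}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $p$ is an odd prime and groups are finite. We use the terminology of \cite[Section 2]{os}. In particular, a \emph{category on $S$} has the subgroups of $S$ as objects and injective homomorphisms as morphisms, and it is closed under restrictions and under inverses of isomorphisms, but it need not be saturated. The following facts can be found in \cite[Parts I and II]{ako} and \cite[Appendix A]{blo}; part (f) is \cite[Lemma 3.7]{os}.

\begin{lem}\label{basic}
Let $\Ff$ be a fusion system on $S$ and let $Q=O_p(\Ff)$.
\begin{itemize}
\item[(a)] If $X_1$ is a fully normalized $\Ff$-conjugate of $X\le S$, then some $\alpha\in\Hom_\Ff(N_S(X),S)$ maps $X$ onto $X_1$. The category $N_\Ff(X_1)$ is a fusion system, and so is $C_\Ff(X_1)$.
\item[(b)] (Alperin) Every morphism of $\Ff$ defined on $R$ is a composite of restrictions of $\Ff$-automorphisms of fully normalized, centric, radical subgroups of order at least $|R|$. These subgroups contain $Q$.
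\item[(c)] (Burnside) Elements of $Z(S)$ which are $\Ff$-conjugate are conjugate under $\Aut_\Ff(S)$.
\item[(d)] Let $R_0\nor R\le S$ with $R_0$ centric. An automorphism $\psi\in\Aut_\Ff(R_0)$ with $\psi\Aut_R(R_0)\psi^{-1}\le\Aut_S(R_0)$ extends to a morphism of $\Ff$ on $R$. The extension is unique up to conjugation by an element of $Z(R_0)$.
\item[(e)] $\Ff/Q$ is a fusion system on $S/Q$, and the map $\Aut_\Ff(S)\to\Aut_{\Ff/Q}(S/Q)$ is onto.
\item[(f)] $\Ff=\langle\, SC_\Ff(Q),\ N_\Ff(QC_S(Q))\,\rangle$.
\end{itemize}
\end{lem}

The system $\Ff$ is \emph{constrained} if $O_p(\Ff)$ is centric. It is \emph{solvable} if $S=1$, or if $O_p(\Ff)\ne1$ and $\Ff/O_p(\Ff)$ is solvable. A group $G$ has \emph{characteristic $p$} if $C_G(O_p(G))\le O_p(G)$.

\begin{thm}[\cite{craven}, \cite{bcglo}]\label{model}
A solvable fusion system is constrained. A constrained fusion system $\Ff$ on $S$ has a \emph{model}, that is, a group $G$ of characteristic $p$ with Sylow $p$-subgroup $S$ and $\Ff=\Ff_S(G)$. A subgroup of $S$ is normal in $\Ff$ if and only if it is normal in $G$.
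\end{thm}

We say that $\Ff$ \emph{satisfies} $(*)$ if $\Aut_\Ff(S)$ has no element of order $p-1$. This property passes to fusion subsystems on $S$ and, by Lemma \ref{basic}(e), to $\Ff/O_p(\Ff)$. A group $G$ with Sylow $p$-subgroup $T$ \emph{satisfies} $(*)$ if $N_G(T)$ has no element of order $p-1$. This passes to quotients and to subgroups containing $T$. If $G$ is a model of $\Ff$, then $N_G(S)/Z(S)\cong\Aut_\Ff(S)$, so $G$ satisfies $(*)$ if $\Ff$ does.

A group $A$ is \emph{quadratic} on a module $V$ if $[V,A,A]=0$. It is an \emph{offender} on $V$ if $|A:C_A(V)|\ge|V:C_V(A)|>1$. We recall the classical form of Thompson factorization.

\begin{lem}\label{classical}
Let $G$ be a group of characteristic $p$ with Sylow $p$-subgroup $S$, and let $V=\langle Z_S^G\rangle$. Then $V$ is elementary abelian, $C_V(S)=Z_S$ and $O_p(G/C_G(V))=1$. If $S$ contains no quadratic offender on $V$, then $G=C_G(V)N_G(J(S))$.
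\end{lem}

\begin{proof}
We have $Z_S\le\Omega(Z(O_p(G)))$, which gives the first two claims. A normal $p$-subgroup of $G/C_G(V)$ centralizes $Z_S$ and all its conjugates, so it is trivial. If there is no quadratic offender, then $J(S)\le C_S(V)$ by Theorem \ref{replacement}. Hence $J(S)=J(C_S(V))$, and the Frattini argument applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Failure of factorization in fusion systems}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

An automorphism of a small subgroup of $S$ need not extend to a larger one. We shall therefore keep track of a pattern of conjugacy among elements, and not of a particular automorphism. Elementary abelian groups are written additively when convenient, and $D^\#=D\setminus\{0\}$.

\begin{dfn}
Let $V$ be a finite $\FF_p$-space with an equivalence relation $\sim$. A \emph{reflection pair} is a pair of subspaces $(C,D)$ such that $V=C\oplus D$, $D\ne0$, and each of the sets $c+D^\#$, $c\in C$, lies in a single class.
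\end{dfn}

\begin{lem}\label{linear}
Let $(C,D)$ be a reflection pair for $(V,\sim)$, and let $\Gamma$ be a group acting linearly on $V$ with $\gamma v\sim v$ for all $\gamma\in\Gamma$ and $v\in V$. Let $\Delta$ be a nonempty union of classes which is disjoint from $C$. Then there is a $\Gamma$-invariant subspace $C_0\le C$ such that, for all $v,w\in\Delta$, the vector $v$ is equivalent to an element of $w+C_0$.
\end{lem}

\begin{proof}
The set $\Delta$ contains some $c+D^\#$. As $p$ is odd, the span of $\Delta$ contains $D$. Replacing $V$ by this span and $C$ by its intersection with it, we may assume that $\Delta$ spans $V$.

Let $(C',D')$ be a $\Gamma$-conjugate of $(C,D)$. It is also a reflection pair, and $\Delta\cap C'=\emptyset$. We claim that
\begin{equation}\label{dichotomy}
C=C'\quad\hbox{or}\quad D\le C'.
\end{equation}
Let $\pi$ and $\pi'$ be the projections onto $D$ and $D'$ along $C$ and $C'$. If $v\in\Delta$ and $d\in D\setminus\{\pi(v)\}$, then $v-d\sim v$, so $v-d\notin C'$. In other words,
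\begin{equation}\label{unique}
v\in\Delta,\quad d\in D,\quad \pi'(v)=\pi'(d)\quad\Longrightarrow\quad d=\pi(v).
\end{equation}
Suppose that $\pi'(e)\ne0$ for some $e\in D$. By changing the $D'$-component of an element of $\Delta$, we find $v\in\Delta$ with $\pi'(v)=\pi'(e)$. By \eqref{unique}, $e$ is the only element of $D$ with this image. So $\pi'$ is injective on $D$, and it maps $D$ onto $D'$ because the dimensions agree. Now \eqref{unique} gives $\pi'(v)=\pi'(\pi(v))$ for every $v\in\Delta$, hence for every $v\in V$. Thus $C\le C'$, and \eqref{dichotomy} follows.

Let $C_1,\dots,C_k$ be the distinct $\Gamma$-conjugates of $C$, and choose conjugate pairs $(C_i,D_i)$. By \eqref{dichotomy}, $D_i\le C_j$ for $i\ne j$. Therefore
$$V=C_0\oplus D_1\oplus\dots\oplus D_k,\qquad\hbox{where } C_0=C_1\cap\dots\cap C_k,$$
and $C_i$ is the sum of all the summands except $D_i$. An element of $\Delta$ has a nonzero component in each $D_i$. Any one of these components can be replaced by any other nonzero vector of $D_i$ without leaving the class. Doing this for $i=1,\dots,k$ proves the lemma.
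\end{proof}

The reflection pairs that we need come from natural modules for $SL_2(p^n)$.

\begin{lem}\label{groupcase}
Let $G$ be a group of characteristic $p$ with Sylow $p$-subgroup $S$. Let $H$ be a proper subgroup containing $C_G(Z_S)$ and $N_G(J(S))$. Then $Z_S$ has a reflection pair $(C,D)$ for $G$-conjugacy such that $C_G(C)\not\le H$.
\end{lem}

\begin{proof}
Choose $P$ minimal subject to $S\le P\le G$ and $P\not\le H$. Then $P$ has characteristic $p$, and $P\cap H$ is the unique maximal subgroup of $P$ containing $S$. Let $V=\langle Z_S^P\rangle$. Since $C_P(V)$ and $N_P(J(S))$ lie in $H$, Lemma \ref{classical} shows that $S$ contains a quadratic offender on $V$. So Theorem \ref{bhs} applies to $P/C_P(V)$. In its notation, put
$$C=Z_S\cap C_V(E),\qquad D=Z_S\cap(V_1\oplus\dots\oplus V_r).$$
Then $Z_S=C\oplus D$, $D\ne0$, and $P$ centralizes $C$. As $S$ permutes the $V_i$ transitively, every element of $D^\#$ has a nonzero component in each $V_i$. The group $E$ is transitive on the vectors of $V_1\oplus\dots\oplus V_r$ with this property, and it fixes $C$ elementwise.
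\end{proof}

The intersection of two fusion systems need not be saturated. The next notion retains enough of saturation for our induction.

\begin{dfn}
Let $\Ff$ be a fusion system on $S$. A category $\Mm\subseteq\Ff$ on $S$ is \emph{closed in $\Ff$} if the following holds. Whenever $O_p(\Ff)\le R_0\nor R\le S$ with $R_0$ an $\Ff$-centric subgroup, every $\varphi\in\Hom_\Ff(R,S)$ with $\varphi|_{R_0}\in\Aut_\Mm(R_0)$ belongs to $\Mm$.
\end{dfn}

\begin{lem}\label{closed}
Let $\Ff$ be a fusion system on $S$.
\begin{itemize}
\item[(a)] Every fusion subsystem on $S$ is closed in $\Ff$.
\item[(b)] Let $\Ee$ be $C_\Ff(X)$ with $X\le Z(S)$, or $N_\Ff(X)$ with $X\nor S$, or $N_\Ff(X)$ with $X$ fully normalized and containing $O_p(\Ff)$. If $\Mm$ is closed in $\Ff$, then $\Mm\cap\Ee$ is closed in $\Ee$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By Lemma \ref{basic}(d), $\varphi|_{R_0}$ extends to $R$ in the subsystem, and this extension differs from $\varphi$ by conjugation by an element of $S$.

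(b) In each case $O_p(\Ee)$ contains $X$ and $O_p(\Ff)$. So it suffices to show that an $\Ee$-centric subgroup $R$ containing $X$ is $\Ff$-centric. Let $\varphi\in\Hom_\Ff(R,S)$. If $\Ee=N_\Ff(X)$, choose a morphism $\alpha$ on $N_S(\varphi(X))$ with $\alpha\varphi(X)=X$. If $\Ee=C_\Ff(X)$, choose $\alpha$ on $C_S(\varphi(X))$ with $\alpha\varphi|_X$ the identity. In both cases $\alpha$ is defined on $\varphi(R)C_S(\varphi(R))$, and $\alpha\varphi$ is a morphism of $\Ee$. Hence $\alpha(C_S(\varphi(R)))\le C_S(\alpha\varphi(R))\le\alpha\varphi(R)$, so $C_S(\varphi(R))\le\varphi(R)$.
\end{proof}

\begin{prop}\label{pushup}
Let $\Ff$ be a fusion system on $S$. Let $\Mm\ne\Ff$ be a category on $S$ which is closed in $\Ff$ and contains $C_\Ff(Z_S)$ and $N_\Ff(J(S))$. Then $Z_S$ has a reflection pair $(C,D)$ for $\Ff$-conjugacy such that $C_\Ff(C)\not\subseteq\Mm$.
\end{prop}

\begin{proof}
We use induction on $|S|$, and then on the number of morphisms of $\Ff$. Put $Q=O_p(\Ff)$.

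\smallskip
{\it Step 1: We may assume that $Q$ is not centric.}

Otherwise $\Ff$ has a model $G$. Let $H$ be the group of elements of $G$ which act on $Q$ as morphisms of $\Mm$. It contains $C_G(Z_S)$ and $N_G(J(S))$. It is a proper subgroup, because $\Mm$ is closed and $\Mm\ne\Ff$. Take $(C,D)$ from Lemma \ref{groupcase}. Since $C\le Z_S\le Q$, an element of $C_G(C)\setminus H$ induces on $Q$ a morphism of $C_\Ff(C)$ which is not in $\Mm$.

\smallskip
{\it Step 2: We may assume that $N_\Ff(X)\subseteq\Mm$ whenever $X\nor S$ and $X\not\le Q$, that $\Ff=C_\Ff(Z_S\cap Q)$, and that $Z_S\not\le Q$.}

Let $\Ee$ be $N_\Ff(X)$ with $X\nor S$, or $C_\Ff(X)$ with $X\le Z_S$. If $\Ee\ne\Ff$ and $\Ee\not\subseteq\Mm$, then by Lemma \ref{closed}(b) induction applies to $\Ee$ and $\Mm\cap\Ee$, and it gives the required pair. So we may assume that each such $\Ee$ is equal to $\Ff$ or contained in $\Mm$. This proves the first claim. By Step 1 it applies to $X=QC_S(Q)$, so $SC_\Ff(Q)\not\subseteq\Mm$ by Lemma \ref{basic}(f). As $SC_\Ff(Q)\subseteq C_\Ff(Z_S\cap Q)$, the second claim follows. The third holds because $C_\Ff(Z_S)\ne\Ff$.

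\smallskip
By Step 1 and Alperin's theorem there is a fully normalized subgroup $U>Q$ with $N_\Ff(U)\not\subseteq\Mm$. Choose it so that $T=N_S(U)$ has maximal order, and put $\Nn=N_\Ff(U)$. By Step 2 we have $T<S$, and hence $T<N_S(T)$.

\smallskip
{\it Step 3: Let $X\nor T$ with $X\not\le Q$. If $X$ has an $\Ff$-conjugate whose normalizer in $S$ has order greater than $|T|$, then $N_\Nn(X)\subseteq\Mm$.}

First, every morphism of $\Ff$ defined on a subgroup of order at least $|T|$ lies in $\Mm$. Indeed, the subgroups $E$ which occur for it in Alperin's theorem satisfy $E>Q$ and $|N_S(E)|>|T|$, so $\Aut_\Ff(E)\subseteq\Mm$ by the choice of $T$.

Now put $X'=XQ$. Since $Q$ is normal in $\Ff$, this subgroup also has a conjugate whose normalizer has order greater than $|T|$. Choose $\alpha\in\Hom_\Ff(N_S(X'),S)$ with $\alpha(X')$ fully normalized. Then $\alpha\in\Mm$ by the previous paragraph, and $N_\Ff(\alpha(X'))\subseteq\Mm$ by the choice of $T$. A morphism of $N_\Nn(X)$ extends to a morphism $\varphi$ between subgroups of $T$ containing $X'$, with $\varphi(X')=X'$. Then $\alpha\varphi\alpha^{-1}$ is a morphism of $N_\Ff(\alpha(X'))$, so $\varphi\in\Mm$.

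\smallskip
{\it Step 4: $Z_S\le Z_T$, and $Z_T$ has a reflection pair $(C',D')$ for $\Ff$-conjugacy with $C_\Nn(C')\not\subseteq\Mm$.}

We have $Z_S\le C_S(U)\le T$. So $Z_S\le Z_T$ and $C_\Nn(Z_T)\subseteq C_\Ff(Z_S)\subseteq\Mm$.

The group $QC_S(Q)/Q$ is a nontrivial normal subgroup of $S/Q$. Hence there is $x\in C_S(Q)\setminus Q$ with $xQ\in Z(S/Q)$. This element normalizes $U$, so $x\in T$. If $J(T)\le Q$, then $x$ centralizes an abelian subgroup of maximal order of $T$, so it lies in that subgroup and therefore in $Q$. Thus $J(T)\not\le Q$. As $N_S(T)$ normalizes $J(T)$, Step 3 gives $N_\Nn(J(T))\subseteq\Mm$. By Lemma \ref{closed}(b) we may now apply induction to $\Nn$ and $\Mm\cap\Nn$.

\smallskip
{\it Step 5: Conclusion.}

If $X\le C'$, then $N_\Nn(X)$ contains $C_\Nn(C')$, so it does not lie in $\Mm$. By Step 3,
\begin{equation}\label{inQ}
\hbox{if $X\le C'$ is $\Ff$-conjugate to $X_1$ and $|N_S(X_1)|>|T|$, then $X\le Q$.}
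\end{equation}
Let $\Delta$ be the set of elements of $Z_T\setminus Q$ which are $\Ff$-conjugate to elements of $Z_S$. It is a union of classes for $\Ff$-conjugacy in $Z_T$, and it contains the nonempty set $Z_S\setminus Q$. By \eqref{inQ} it is disjoint from $C'$. Apply Lemma \ref{linear} with $\Gamma=\Aut_\Ff(T)$. The resulting subgroup $C_0\le C'$ is normalized by $N_S(T)$, so $C_0\le Q$ by \eqref{inQ}.

It follows that any two elements of $Z_S\setminus Q$ have $\Ff/Q$-conjugate images in $Z(S/Q)$. Put $C=Z_S\cap Q$. By Lemma \ref{basic}(c) and (e), $\Aut_\Ff(S)$ is transitive on $(Z_S/C)^\#$. It centralizes $C$ by Step 2, and it acts on $Z_S$ through the $p'$-group $\Out_\Ff(S)$. If $D$ is an invariant complement to $C$ in $Z_S$, then $(C,D)$ is a reflection pair, and $C_\Ff(C)=\Ff\not\subseteq\Mm$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Modules for groups satisfying $(*)$}
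%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $G$ is a group which satisfies $(*)$ and has $O_p(G)=1$, $T$ is a Sylow $p$-subgroup of $G$, and $V$ is a faithful $\FF_pG$-module. Such a module may admit quadratic action. We show that it is then far from having an offender.

\begin{prop}\label{modules}
Let $1\ne A\le T$.
\begin{itemize}
\item[(a)] If $A$ is quadratic on $V$, then $|V:C_V(A)|\ge|A|^3$. If moreover $V$ is semisimple, there is $g\in G$ with $|[V,A^g]:C_{[V,A^g]}(A)|\ge|A|^3$.
\item[(b)] If $p\ge5$ and $A$ is quadratic on $V$, then $A$ is not normal in $T$.
\item[(c)] If $p=3$ and $A$ is elementary abelian, then $|V:C_V(A)|\ge|A|^{3/2}$.
\end{itemize}
\end{prop}

The direct sum of the composition factors of $V$ is faithful, since $O_p(G)=1$. Passing to it preserves quadratic action and does not increase $|V:C_V(A)|$. So we assume from now on that $V$ is semisimple. It is then semisimple for every subnormal subgroup of $G$. Note that a quadratic subgroup of $G$ is elementary abelian, and that $F(G)$ is a $p'$-group. We write $E(G)$ for the product of the components of $G$.

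\subsection{Components and quaternion subgroups}

\begin{lem}\label{components}
If $p\ge5$, the quadratic $p$-elements of $G$ generate a product of components $K$ with $K/Z(K)\cong PSL_2(p^f)$. If $p=3$, every component $K$ of $G$ has $K/Z(K)\cong PSL_2(3^f)$ with $f\ge3$ odd.
\end{lem}

\begin{proof}
Let $p\ge5$, and let $N$ be the normal subgroup generated by the quadratic $p$-elements. Apply Theorem \ref{thompson} to each irreducible $N$-submodule of $V$. It follows that $N/Z(N)$ is a subdirect product, and so a direct product, of simple groups of Lie type in characteristic $p$. Since $Z(N)$ is a $p'$-group and $N$ is generated by $p$-elements, $N$ is a product of components of $G$.

Let $K$ be one of the simple factors of $N/Z(N)$, and let $T_K$ be the Sylow subgroup of $K$ determined by $T$. Suppose that $K$ is not of type $A_1$. Let $\theta$ be the highest root of the untwisted root system, let $\lambda$ generate $\FF_p^\times$, and let $h=h_\theta(\lambda)$. This element is fixed by diagonal, field and graph automorphisms. So it lies in $N_K(T_K)$, and the coset $hT_K$ is fixed by every automorphism of $K$ normalizing $T_K$. Some root $\beta$ has $\langle\beta,\theta^\vee\rangle=1$, so $h$ has order $p-1$. Take one conjugate of $h$ under $T$ in each $T$-conjugate of $K$. Their product has order $p-1$ and normalizes the image of $T$ in $G/Z(N)$. This contradicts $(*)$.

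Let $p=3$. Then $N_G(T)$ has odd order, so by Theorem \ref{gntthm} we need only exclude a component $K$ with a nontrivial cyclic Sylow $3$-subgroup. By Burnside's transfer theorem that subgroup is inverted by an element of $K$. Hence the abelian group $T_0=T\cap\langle K^T\rangle$ is inverted by an element of $G$. Inversion is a central involution of $N_G(T_0)/C_G(T_0)$, and this contradicts $(*)$.
\end{proof}

\begin{lem}\label{four}
Let $K\cong SL_2(q)$, $q=p^f$, be a component of $G$ such that $[V,K]$ is a direct sum of natural modules. Then there are at least four summands, and $[V,K,K']\ne0$ for some $T$-conjugate $K'\ne K$.
\end{lem}

\begin{proof}
Let $\Oo=\{K_1,\dots,K_n\}$ be the $T$-orbit of $K$, and put $N=K_1\cdots K_n$ and $T_0=T\cap N$. For $\Sigma\subseteq\Oo$, let $V_\Sigma$ be the sum of the irreducible $N$-submodules on which precisely the members of $\Sigma$ act nontrivially. Call $\Sigma$ a \emph{support} if $\Sigma\ne\emptyset$ and $V_\Sigma\ne0$.

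Let $\lambda$ generate $\FF_p^\times$. There is an element $h_i\in N_{K_i}(T\cap K_i)$ of order $p-1$ which acts as the scalar $\lambda$ on the fixed points of $T\cap K_i$ in $[V,K_i]$. It is unique modulo $T\cap K_i$. So $h=h_1\cdots h_n$ satisfies $[h,T]\le T_0$, and it normalizes $T$. By $(*)$ its order is $(p-1)/m$ for some $m>1$. It acts on $C_{V_\Sigma}(T_0)$ as $\lambda^{|\Sigma|}$. Hence $m$ divides the size of every support, which gives the second claim.

If $K$ lay in only one support, the supports would partition $\Oo$. Then $m$ would divide $n$, which is a power of $p$. So $K$ lies in two supports. For each of them, $V_\Sigma$ admits a nontrivial action of a perfect group commuting with $K$. As the endomorphism ring of a natural module is a field, $V_\Sigma$ has at least two natural summands.
\end{proof}

\begin{lem}\label{six}
Let $p=3$, and let $L\cong Q_8$ be a subgroup of $O_2(G)$ whose central involution acts as $-1$ on $[V,L]$. Then $\dim[V,L]\ge6$.
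\end{lem}

\begin{proof}
Put $R=O_2(G)$. By $(*)$, $C_R(T)=1$. Let $V_1,\dots,V_n$ be the homogeneous components of $V$ under $R$; they are permuted by $T$. For a set $I$ of indices, let $R_I\nor R$ consist of the elements which centralize every $V_i$ with $i\notin I$. If $R_I\ne1$, it contains an involution of $Z(R)$, which acts as $\pm1$ on each $V_i$.

If $R_{\{i\}}\ne1$, then $R$ contains the map which is $-1$ on $V_i$ and $1$ on the other components. The product of its distinct $T$-conjugates is a nontrivial element of $C_R(T)$. So $R_{\{i\}}=1$ for all $i$.

The space $[V,L]$ is a sum of absolutely irreducible $L$-modules of dimension $2$. Suppose that $\dim[V,L]\le4$. Then $L$ acts nontrivially on exactly two components, say $V_1$ and $V_2$, and $\dim[V_1,L]=\dim[V_2,L]=2$. Also $R$ contains the map which is $-1$ on $V_1+V_2$ and $1$ on the other components. The product of its distinct $T$-conjugates is trivial, so the $T$-images of $\{1,2\}$ are not pairwise disjoint. Let $\{i,j\}$ and $\{i,k\}$ be two of them with $j\ne k$, and let $L_1\le R_{\{i,j\}}$ and $L_2\le R_{\{i,k\}}$ be corresponding conjugates of $L$.

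We have $[R_{\{i,j\}},R_{\{i,k\}}]\le R_{\{i\}}=1$. So $R_{\{i,k\}}$ acts by scalars on $[V_i,L_1]$, and its derived group has nonzero fixed points in $V_i$. This derived group is normal in $R$ and $V_i$ is homogeneous, so it centralizes $V_i$. But it contains the involution of $L_2$, a contradiction.
\end{proof}

\begin{lem}\label{outer}
Let $p=3$, let $A\le T$ be elementary abelian, let $K$ be a component of $G$, and put $B=C_A(K)$. Suppose that some element of $A$ fails to normalize $K$ or induces an outer automorphism on it. Then $A$ is not quadratic on $V$, and
$$\dim C_V(B)/C_V(A)\ge\tfrac32\log_3|A:B|.$$
\end{lem}

\begin{proof}
Let $K/Z(K)\cong PSL_2(3^f)$, let $3^s$ be the number of $A$-conjugates of $K$, and let $\widehat K$ be their product. Then $B$ centralizes $\widehat K$. An element of order $3$ in $\Aut(K)$ which is not inner is conjugate to a field automorphism \cite[4.9.1]{gls}, and its centralizer among the inner automorphisms is $PSL_2(3^{f/3})$. So an elementary abelian $3$-subgroup of $\Aut(K)$ has rank at most $f$, and rank at most $f/3+1$ if it contains such an element. Thus $\rho=\log_3|A:B|$ is at most $f/3+1$ if $s=0$, and at most $f+s$ if $s>0$.

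By Zsigmondy's theorem there is a prime $\ell$ modulo which $3$ has order $f$. As $f$ is odd, $3$ and $-1$ generate a subgroup of order $2f$ in $\FF_\ell^\times$. If $s=0$, choose $a\in A$ inducing an outer automorphism. It acts nontrivially on a subgroup $R$ of order $\ell$ in a split torus of $K$. If $s>0$, choose $a\in A\setminus N_A(K)$. Take an $a$-invariant product $R_1$ of subgroups of order $\ell$, one in each $A$-conjugate of $K$, and let $R=[R_1,a]$. In both cases $R$ is an elementary abelian $\ell$-group, $C_R(a)=1$, and $R$ is inverted by an element of $\widehat K$. Its rank $e$ is $1$ if $s=0$, and $2\cdot3^{s-1}$ otherwise. By Lemma \ref{quaternion}, $a$ is not quadratic.

By Thompson's $P\times Q$-lemma, $R$ is faithful on the $\widehat KA$-module $X=C_V(B)$. So the characters of $R$ occurring in $X\otimes\overline\FF_3$ generate the character group. They are permuted by cubing and by inversion, so at least $2fe$ of them are nontrivial. The element $a$ permutes these in orbits of length $3$. Hence $\dim X/C_X(a)\ge4fe/3$. Since $f\ge3$, this is at least $3\rho/2$ in both cases.
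\end{proof}

\subsection{Proof of Proposition \ref{modules}(a) and (b)}

Let $A$ be quadratic, and let $K$ be a component not centralized by $A$. By Lemmas \ref{components} and \ref{outer}, $A$ induces inner automorphisms on $K$, and $K/Z(K)\cong PSL_2(p^f)$. Write $a\in A$ as $a=a_Kc$, where $a_K\in K$ and $c\in C_G(K)$ are $p$-elements. Then $c$ is trivial on the composition factors of $V$ under $K\langle c\rangle$, so $a_K$ is quadratic on them. By Lemma \ref{sl2}, $K\cong SL_2(p^f)$ and $[V,K]$ is a sum of natural modules. Thus Lemma \ref{four} applies to $K$.

Suppose that $p\ge5$ and $A\nor T$. There is such a component $K$, by Lemma \ref{components}. Let $K'$ be as in Lemma \ref{four}. Then $A$ does not centralize $K'$ either, so some $a\in A$ centralizes neither $K$ nor $K'$. On a composition factor of $V\otimes\overline\FF_p$ under $KK'\langle a\rangle$ on which both components act nontrivially, $a$ acts as the tensor product of two Jordan blocks of size $2$. This is not quadratic, and (b) follows.

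For (a) we use the following $A$-invariant subgroups $L$ of $G$, each with an integer $f_L$.
\begin{itemize}
\item[(i)] The components $L\cong SL_2(p^{f_L})$ not centralized by $A$.
\item[(ii)] If $p=3$, a subgroup $L\cong Q_8$ of $C_{F(G)}(B)$ given by Lemma \ref{quaternion}, for each subgroup $B$ of index $3$ in $A$ with $[C_{F(G)}(B),A]\ne1$. Here $f_L=1$ and $L\le O_2(G)$.
\end{itemize}
In both cases $L=[L,A]$ and $|A:C_A(L)|\le p^{f_L}$. By Lemmas \ref{four} and \ref{six}, $\dim[V,L]\ge6f_L$.

The group $F(G)$ is generated by the subgroups $C_{F(G)}(B)$ with $|A:B|\le p$, and it is centralized by $A$ if $p\ge5$. So an element of $A$ which centralizes all the groups $L$ centralizes $F(G)E(G)$, and is trivial. Choose a minimal subfamily $L_1,\dots,L_n$ such that the groups $A_j=C_A(L_j)$ have trivial intersection. Put $U_j=[V,L_j]$. Then
\begin{equation}\label{rank}
\sum_j\dim U_j\ge6\log_p|A|,\qquad\hbox{and}\qquad L_l=[L_l,A_j]\ \hbox{ for } j\ne l.
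\end{equation}
The space $C_V(A_j)$ is $L_j$-invariant and contains $[V,A]$. Since $L_j=[L_j,A]$, it contains $U_j$. So $A_j$ centralizes $U_j$, and the three subgroups lemma shows that $L_j$ centralizes $[V,A_j]$.

We claim that $L_l$ centralizes $U_j$ for $l\ne j$. If one of the two groups is a component, they commute. Then $U_j$ is $L_l$-invariant and is centralized by $A_j$, so it is centralized by $L_l=[L_l,A_j]$.

Suppose that both are quaternion, with involutions $t_j$ and $t_l$. Let $e_j$ and $e_l$ be the projections of $V$ onto the $(-1)$-eigenspaces $U_j$ and $U_l$ of these involutions. They commute with $A$. Take $a\in A_j\setminus A_l$. For $v\in V$ the vector $e_le_jv$ is fixed by $a$, so it lies in
$$C_{U_l}(a)=[U_l,a]\le[V,A_j]\le\ker e_j.$$
Thus $e_je_le_j=0$, and likewise $e_le_je_l=0$. So $e_le_j$ spans an ideal of square zero in the algebra generated by $t_j$ and $t_l$. This algebra is semisimple, because $\langle t_j,t_l\rangle\le O_2(G)$. Hence $e_le_j=0$, which proves the claim. In particular the sum of the $U_j$ is direct.

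For each $j$ there are $a_j\in A$ and $g_j\in L_j$ such that
$$\dim\,[U_j,a_j^{g_j},a_j]\ge\tfrac12\dim U_j.$$
In case (ii) this follows from Lemma \ref{quaternion}. In case (i), take $a_j\notin A_j$, and take $g_j$ outside the normalizer of the Sylow subgroup of $L_j$ fixed by $a_j$. The inequality then holds on each natural composition factor, and so on $U_j$. The element $g=g_1\cdots g_n$ acts on $U_j$ as $g_j$. Therefore $[V,A^g]/C_{[V,A^g]}(A)$ has dimension at least $\frac12\sum_j\dim U_j$. By \eqref{rank} this gives the second statement of (a), which implies the first. \qed

\subsection{Proof of Proposition \ref{modules}(c)}

Let $A$ be a counterexample of minimal order. Then
\begin{equation}\label{drop}
\dim C_V(B)/C_V(A)<\tfrac32\log_3|A:B|\qquad\hbox{for every } B<A.
\end{equation}
We first find an $A$-invariant subgroup $L\le G$ and a number $q=3^f$ such that $B=C_A(L)$, $U=[V,L]$ and $U_1=C_U(B)$ have the following properties:
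\begin{itemize}
\item[(1)] $|A:B|\le q$ and $U_1\ne U$;
\item[(2)] $U_1$ is an irreducible $L$-module of dimension $2f$ with endomorphism field $\FF_q$, and $\dim C_{U_1}(A)\le f$.
\end{itemize}

Suppose that $A$ does not centralize $F(G)$. Choose $B$ of index $3$ with $[C_{F(G)}(B),A]\ne1$. The group $C_{F(G)}(B)$ is faithful on $C_V(B)$ by the $P\times Q$-lemma. By \eqref{drop}, an element of $A\setminus B$ acts on $C_V(B)$ as a transvection. Lemma \ref{quaternion} gives an $A$-invariant subgroup $L\cong Q_8$ of $C_{F(G)}(B)$ for which $U_1=[C_V(B),L]$ has dimension $2$. Then (2) holds with $q=3$, and $U_1\ne U$ by Lemma \ref{six}.

Otherwise $A$ does not centralize some component $L$, with $L/Z(L)\cong PSL_2(q)$. By Lemma \ref{outer} and \eqref{drop}, $A$ induces inner automorphisms on $L$, so $|A:B|\le q$. The $L$-module $U_1$ is nonzero and has no trivial composition factor. By \eqref{drop}, $\dim U_1/C_{U_1}(A)<3f/2$. On the composition factors under $LA$, each element of $A$ acts as the corresponding $3$-element of $L$. So Lemma \ref{sl2} shows that $U_1$ is a single natural module. Again (2) holds, and $U_1\ne U$ by Lemma \ref{four}.

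Now choose an $LA$-submodule $U_2$ with $U_1<U_2\le U$ and $U_2/U_1$ irreducible. The $3$-group $B$ is central in $LA$, so it centralizes $U_2/U_1$. Hence $b\mapsto b-1$ is a nontrivial homomorphism
$$B\longrightarrow\Hom_{LA}(U_2/U_1,U_1).$$
It follows that $U_2/U_1\cong U_1$, and that $B_0=C_B(U_2)$ has index at most $q$ in $B$. We have $\dim U_2=4f$, while $C_{U_2}(A)=C_{U_1}(A)$ has dimension at most $f$. Therefore
$$\dim C_V(B_0)/C_V(A)\ge3f\ge\tfrac32\log_3|A:B_0|,$$
contrary to \eqref{drop}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the Theorems}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Proof of Theorem \ref{main}}
Let $\Ff$ be a counterexample with $|S|$ minimal and, subject to this, with the least number of morphisms. Write $W=W(\Ff)$. A fusion system on a nontrivial group for which the theorem holds has a nontrivial normal subgroup. So, by induction, every system satisfying $(*)$ which is smaller than $\Ff$ in this ordering is solvable.

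\smallskip
{\it Step 1: If $\Ee$ is a constrained fusion system on $S$ satisfying $(*)$, with model $G$, then $W(\Ee)=\langle Z_S^G\rangle$. In particular $W(\Ee)$ is normal in $\Ee$.}

Let $V=\langle Z_S^G\rangle$. By Lemma \ref{classical}, Proposition \ref{modules}(a) applies to $G/C_G(V)$, so $S$ contains no quadratic offender on $V$. Thus $G=C_G(V)N_G(J(S))$, and $V$ is generated by the conjugates of $Z_S$ under $N_G(J(S))$.

\smallskip
{\it Step 2: $O_p(\Ff)=1$, and $N_\Ff(J(S))$ and $C_\Ff(Z_S)$ are constrained.}

If $O_p(\Ff)\ne1$, then $\Ff/O_p(\Ff)$ is solvable. So $\Ff$ is solvable, hence constrained, and by Step 1 it is not a counterexample. Therefore $O_p(\Ff)=1$. The two subsystems are then proper, so they are solvable and constrained.

\smallskip
Let $G_1$ and $G_2$ be models of $N_\Ff(J(S))$ and $C_\Ff(Z_S)$. By Step 1, $W=\langle Z_S^{G_1}\rangle$. Hence Proposition \ref{modules} applies to the action of $G_1/C_{G_1}(W)$ on $W$. In particular,
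\begin{equation}\label{ratioW}
|W:C_W(A)|\ge|A:C_A(W)|^3\quad\hbox{for every $A\le S$ which is quadratic on $W$.}
\end{equation}

{\it Step 3: $W$ is not normal in $G_2$.}

Otherwise the proper fusion subsystem $N_\Ff(W)$ contains $C_\Ff(Z_S)$ as well as $N_\Ff(J(S))$. By Lemma \ref{closed}(a) and Proposition \ref{pushup}, $Z_S$ has a reflection pair $(C,D)$. Let $1\ne d\in D$, and let $\lambda$ generate $\FF_p^\times$. By Lemma \ref{basic}(c), some element of $\Aut_\Ff(S)$ maps $d$ to $d^\lambda$. Its order is divisible by $p-1$, contrary to $(*)$.

\smallskip
Choose $P$ minimal subject to $S\le P\le G_2$ and $P\not\le N_{G_2}(W)$, and put $Q=O_p(P)$. Then $P$ has characteristic $p$ and satisfies $(*)$. The group $N_P(W)$ is the unique maximal subgroup of $P$ containing $S$. It contains $N_P(J(S))$, by the definition of $W$. So $J(S)$ is not normal in $P$, and therefore $J(S)\not\le Q$. Call a $P$-chief factor $X$ in $Q$ \emph{noncentral} if $O^p(P)$ acts nontrivially on it. Such factors exist, because $C_P(Q)\le Q$ and $P\ne S$.

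\smallskip
{\it Step 4: If $X$ is a noncentral chief factor, then $C_S(X)=Q$.}

Let $K=C_P(X)$, which contains $Q$. Since $O^p(P)\not\le K$, the group $KS$ is proper, so $K\le N_P(W)$. The Frattini argument gives $P=KN_P(K\cap S)$. Hence $N_P(K\cap S)$ contains $S$ and does not normalize $W$. So it is $P$, and $K\cap S\le Q$.

\smallskip
Thus $S/Q$ is a Sylow subgroup of $P/C_P(X)$, and Proposition \ref{modules} applies to the action of this group on the irreducible module $X$.

\smallskip
{\it Step 5: $W\le Q$.}

Suppose not, and let $|W:W\cap Q|=p^r$ with $r\ge1$. Since $W$ is an abelian normal subgroup of $S$, we have $[Q,W,W]=1$. So $WQ/Q$ is a nontrivial normal subgroup of $S/Q$ which is quadratic on a noncentral chief factor $X=Q_1/Q_2$. By Proposition \ref{modules}(b), $p=3$.

For $g\in P$ define $\nu(g)$ by $3^{\nu(g)}=|W^g\cap Q:C_{W^g\cap Q}(W)|$. The subgroup $[Q_1,W^g]$ of $W^g\cap Q$ maps onto $[X,W^g]$. So Proposition \ref{modules}(a) gives an element $g$ with $\nu(g)\ge3r$. Choose $g$ with $\nu=\nu(g)$ maximal, and put $A=W^g\cap Q$. This is an elementary abelian subgroup of $S$ with $|A:C_A(W)|=3^\nu$. The group $C_W(A)$ contains $C_{W\cap Q}(W^g)$, whose index in $W\cap Q$ is $3^{\nu(g^{-1})}\le3^\nu$. Hence
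$$\log_3|W:C_W(A)|\le r+\nu\le\tfrac43\nu.$$
This contradicts Proposition \ref{modules}(c) for the action of $G_1/C_{G_1}(W)$ on $W$.

\smallskip
{\it Step 6: The final contradiction.}

Let $W_1,\dots,W_n$ be the $P$-conjugates of $W$. By Step 5 they are abelian normal subgroups of $Q$. By conjugation, \eqref{ratioW} holds for each $W_i$ and each subgroup of $Q$ which is quadratic on $W_i$. The groups $W_i$ and $W_j$ are quadratic on each other, so
$$|W_i:C_{W_i}(W_j)|\ge|W_j:C_{W_j}(W_i)|^3\ge|W_i:C_{W_i}(W_j)|^9.$$
Hence they commute, and $V=W_1\cdots W_n$ is elementary abelian.

Since $W$ is not normal in $P=O^p(P)S$, the group $O^p(P)$ does not centralize $V$. So $V$ has a noncentral chief factor $X$, and $C_S(V)\le Q$ by Step 4. As $J(S)\not\le Q$, Theorem \ref{replacement} gives a quadratic offender $A\le S$ on $V$. Put $A_0=A\cap Q$. Proposition \ref{modules}(a), applied to $X$, yields
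$$|A:A_0|^3\le|X:C_X(A)|\le|V:C_V(A)|.$$
Now define $A_i=C_{A_{i-1}}(W_i)$ for $1\le i\le n$, so that $A_n=C_A(V)$. By \eqref{ratioW},
$$|A_{i-1}:A_i|^3\le|W_i:C_{W_i}(A_{i-1})|\le|C_V(A_i):C_V(A_{i-1})|.$$
Multiplying these inequalities gives $|A_0:C_A(V)|^3\le|V:C_V(A)|$. Altogether $|A:C_A(V)|^3\le|V:C_V(A)|^2$, so $A$ is not an offender. This contradiction proves Theorem \ref{main}. \qed

\subsection*{Proof of Theorem \ref{odd}}
Since $p-1$ is even, $(*)$ holds if $\Aut_\Ff(S)$ has odd order. If $S\ne1$, then $1\ne W(\Ff)\le O_p(\Ff)$ by Theorem \ref{main}. The quotient $\Ff/O_p(\Ff)$ satisfies $(*)$, so $\Ff$ is solvable by induction on $|S|$. By Theorem \ref{model} it has a model. \qed

\subsection*{Proof of Theorem \ref{fact}}
The given subsystem is closed in $\Ff$ by Lemma \ref{closed}(a). So Proposition \ref{pushup} provides a reflection pair $(C,D)$ of $Z_S$ for $\Ff$-conjugacy. By Lemma \ref{basic}(c), $\Ff$-conjugacy in $Z_S$ is the same as conjugacy under $\Aut_\Ff(S)$. \qed

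\begin{rem}\label{example}
Let $V_i$, $i\in\mathbb Z/p$, be the natural modules of the factors of the base group of $SL_2(p)\wr C_p$. The wreath product acts on $V=\bigoplus_iV_i\otimes V_{i+1}$, with kernel generated by $(-1,\dots,-1)$. Let $H$ be the faithful quotient, let $G=V\rtimes H$, and let $S$ be a Sylow $p$-subgroup of $G$. By coprime action, $N_G(S)/S$ consists of the diagonally embedded torus modulo $(-1,\dots,-1)$, and so it has order $(p-1)/2$. Thus $\Ff_S(G)$ satisfies $(*)$. It is not $Qd(p)$-free, since its model $G$ contains $Qd(p)$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%
\section{Appendix}
%%%%%%%%%%%%%%%%%%%%

We state here the four theorems on finite groups used above. The first is the replacement theorem of Thompson and Timmesfeld.

\begin{thm}[{\cite[Section 9.2]{ks}}]\label{replacement}
Let $V$ be an elementary abelian normal subgroup of a $p$-group $S$. If $J(S)$ does not centralize $V$, then $S$ contains a quadratic offender on $V$.
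\end{thm}

The second is the case $p$ odd of a theorem of Bundy, Hebbinghaus and Stellmacher. The natural module for $SL_2(q)$ is $\FF_q^2$, regarded over $\FF_p$.

\begin{thm}[{\cite[5.5]{bhs}}]\label{bhs}
Let $p$ be odd, and let $G$ be a group with $O_p(G)=1$ whose Sylow $p$-subgroup $T$ lies in a unique maximal subgroup $H$. Let $V$ be a faithful $\FF_pG$-module such that $C_G(C_V(T))\le H$ and $T$ contains an elementary abelian offender on $V$. Then $G=ET$, where $E=E_1\times\dots\times E_r$, the factors $E_i\cong SL_2(p^n)$ are permuted transitively by $T$, and
$$V=C_V(E)\oplus V_1\oplus\dots\oplus V_r.$$
Here $V_i=[V,E_i]$ is a natural module for $E_i$, and it is centralized by $E_j$ for $j\ne i$.
\end{thm}

\begin{thm}[Thompson \cite{th}; see also \cite{ti}]\label{thompson}
Let $p\ge5$, and let $N\ne1$ be a group generated by elements which are quadratic on a faithful irreducible $\FF_pN$-module. Then $N$ is a central product of quasisimple groups of Lie type in characteristic $p$.
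\end{thm}

\begin{thm}[Guralnick, Navarro and Tiep \cite{gnt}]\label{gntthm}
Suppose that the normalizer of a Sylow $p$-subgroup of $G$ has odd order, and let $K$ be a nonabelian composition factor of $G$. Then $p$ divides $|K|$, and either $K$ has cyclic Sylow $p$-subgroups or $K\cong PSL_2(p^f)$ with $p^f\equiv3\pmod4$.
\end{thm}

The last two lemmas are of a standard kind. We include their proofs in the form in which they were needed.

\begin{lem}\label{sl2}
Let $K$ be $SL_2(p^f)$ or $PSL_2(p^f)$, let $u\in K$ have order $p$, and let $X$ be a nontrivial irreducible $\FF_pK$-module. If $X$ is natural, then $\dim[X,u]=f$. If $X$ is not natural, then $u$ is not quadratic on $X$; if moreover $p=3$ and $f$ is odd, then $\dim[X,u]\ge3f/2$.
\end{lem}

\begin{proof}
By Steinberg's tensor product theorem, $X\otimes\overline\FF_p$ is the sum of $e$ Galois conjugates of a tensor product of $k\ge1$ twisted symmetric powers of the natural module. Here $e$ divides $f$, and $f/e$ divides $k$. On each tensor factor $u$ acts as a single Jordan block $J_m$ with $2\le m\le p$. As $J_2\otimes J_2=J_3\oplus J_1$, the element $u$ is quadratic only if $k=1$ and $m=2$, that is, only on the natural module.

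Let $p=3$, let $f$ be odd, and suppose that $X$ is not natural. If $e=f$, then $\dim[X,u]\ge2f$. Otherwise $k\ge3$. Since $J_2^{\otimes3}=J_3\oplus J_3\oplus J_2$, we obtain $\dim[X,u]\ge5\cdot2^{k-3}e\ge3ke/2\ge3f/2$.
\end{proof}

\begin{lem}\label{quaternion}
Let $a$ be an element of order $3$ acting nontrivially on a $3'$-group $R$. Let $X$ be an $\FF_3R\langle a\rangle$-module on which $R$ is faithful and $a$ is quadratic. Then $R$ contains a subgroup $L=[L,a]\cong Q_8$ whose involution acts as $-1$ on $U=[X,L]$. Moreover $C_U(a)=[U,a]$ has half the dimension of $U$, and $[U,a^g,a]=[U,a]$ for some $g\in L$.
\end{lem}

\begin{proof}
Choose an $R$-conjugate $b\ne a$ of $a$, and put $H=\langle a,b\rangle$ and $L=H\cap R$. Then $H=L\langle a\rangle$, the elements $a$ and $b$ are conjugate under $L$, and $L=[L,a]\ne1$. So $O_3(H)=1$, and $H$ is faithful on the sum of its composition factors in $X\otimes\overline\FF_3$.

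In such a factor, let $v$ be an eigenvector of $(a-1)(b-1)$ in the kernel of $a-1$. Then $v$ and $(b-1)v$ span a submodule, so the factor has dimension at most $2$. If it is nontrivial, $H$ acts on it as an irreducible group which is generated by two transvections and has a normal $3$-complement. By Dickson's theorem \cite[2.8.4]{go} this group is $SL_2(3)$. The $24$ ordered pairs of distinct conjugate elements of order $3$ in $SL_2(3)$ form a single orbit under its automorphism group. Hence all the nontrivial factors have the same kernel in $H$. So $H\cong SL_2(3)$ and $L\cong Q_8$, and the involution of $L$ acts as $-1$ on $U$.

Finally, $C_U(a)\cap C_U(b)\le C_U(L)=0$. Each of these two spaces has at least half the dimension of $U$, as $a$ and $b$ are quadratic. So $U=C_U(a)\oplus C_U(b)$, with $C_U(a)=[U,a]$ and $C_U(b)=[U,b]$. The last statement follows on taking $g\in L$ with $a^g=b$.
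\end{proof}

\end{document}
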